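# A short proof of Ostrovskii's theorem on total nowhere norming subspaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

**Abstract.** M.I.Ostrovskii proved that a separable infinite dimensional Banach space has a total nowhere norming subspace in its dual exactly when it admits a strictly singular operator onto a nonquasireflexive space. We deduce both implications from one elementary perturbation lemma and Helly's lemma. No basic sequences are used.

Let $X$ be a real or complex Banach space. For a subspace $M$ of $X^*$ put
$$\|x\|_M=\sup\{|f(x)|: f\in M,\ \|f\|\le 1\}\qquad (x\in X).$$
One calls $M$ *total* if $\|x\|_M>0$ for all $x\ne0$, and *norming over* a subspace $L\subset X$ if $\|\cdot\|_M$ is equivalent on $L$ to the original norm. If this happens for no infinite dimensional $L$, then $M$ is *nowhere norming*. As in [O1], the notation $X\in TNNS$ means that some total subspace of $X^*$ is nowhere norming.

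W.J.Davis and J.Lindenstrauss [DL] showed that $X^*$ has a total subspace which is not norming over $X$ precisely when $\dim X^{**}/X=\infty$. Total nowhere norming subspaces first appeared in the work of W.J.Davis and W.B.Johnson [DJ]. The separable spaces in $TNNS$ were characterized by M.I.Ostrovskii [O1], whose result is Theorem 2.1 below.

The proof in [O1] relies on the theory of basic sequences. One implication uses the Davis–Johnson theorem on basic sequences in duals of nonquasireflexive spaces. The other uses an iterated rank one perturbation, a variant of the Davis–Johnson theorem taken from its proof, and a refinement of the Johnson–Rosenthal selection of weak\* basic subsequences [JR]. The related constructions in [O2] and [O3] also depend on [DJ]. We know of no other proof of the characterization.

The argument given here needs neither [DJ] nor [JR]. There are two reasons.

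1) Totality can be read off from identities $\varphi_k\circ R=s_k$, where $R$ is an operator and $\{s_k\}$ separates points. The functionals $\varphi_k$ may lie in a third dual, and there is no need to replace them by weak\* null sequences.

2) A quotient map $T$ is strictly singular as soon as $\|Tx\|\le C\|Rx\|$ on a dense sequence, for some strictly singular $R$. This inequality can be arranged one vector at a time, without a basis in the quotient.

Several ideas are borrowed. The use of small nuclear perturbations in both implications is due to Ostrovskii, and the case $s_k=0$ of our Lemma 2.2 is in substance [O1, Proposition 3.5] (compare also [O3, Theorem 3]). We prove that lemma by a biorthogonal construction familiar from semi-Fredholm theory (see [LS]). The alternating choice of functionals and vectors is a stripped-down form of the one in [JR]. The pattern (4) below, which detects nonquasireflexivity, comes from [DJ].

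Section 2 derives the theorem from Lemma 2.2, Section 3 proves the lemma, and Section 4 contains two remarks.

Throughout, subspaces are closed and operators are bounded and linear. The image of an operator need not be closed, and its codimension is meant algebraically. Each space is identified with its canonical image in its second dual. For an operator $A:X\to G^*$ we define $A':G\to X^*$ by
$$(A'g)(x)=(Ax)(g).$$
Clearly $\|A'\|=\|A\|$.

## 2. Main result.

A Banach space $Y$ is *nonquasireflexive* if $\dim Y^{**}/Y=\infty$. An operator is *strictly singular* if it is bounded below on no infinite dimensional subspace.

Besides the Hahn–Banach and open mapping theorems, we use four textbook facts about Banach spaces.

**(a)** An operator is surjective if and only if its adjoint is bounded below [R, Chapter 4].

**(b)** If the image of an operator $A:U\to W$ has finite codimension, then it is closed. (Apply the open mapping theorem to the natural bijection $(U/\ker A)\oplus N\to W$, where $N$ is an algebraic complement of the image.)

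**(c)** The sum of a strictly singular operator and a compact operator is strictly singular [LT, p. 76].

**(d)** (Helly's lemma.) If $\xi\in U^{**}$ and $F\subset U^*$ is finite, then there is $u\in U$ with $\|u\|\le2\|\xi\|$ and $f(u)=\xi(f)$ for all $f\in F$. (The span of $F$ is the dual of the finite dimensional space $U/\bigcap_{f\in F}\ker f$, so on this span $\xi$ is given by a coset of norm at most $\|\xi\|$.)

**2.1. Theorem** (Ostrovskii [O1]). *For a separable infinite dimensional Banach space $X$ the following are equivalent:*

*(i) $X\in TNNS$;*

*(ii) there is a strictly singular operator $T$ from $X$ onto a nonquasireflexive Banach space $Y$.*

The assumption $\dim X=\infty$ is tacit in [O1]. In finite dimensions $X^*$ itself is vacuously nowhere norming.

Both implications start from the next lemma, which is proved in Section 3.

**2.2. Lemma.** *Let $A:X\to Z$ be an operator between Banach spaces whose image has infinite codimension, and let $s_k\in X^*$ satisfy $\|s_k\|\le2^{-k-2}$ $(k=1,2,\dots)$. Then there are an operator $R:X\to Z$, vectors $w_k\in Z$ and functionals $\varphi_k\in Z^*$ such that $R-A$ is compact, $\|R-A\|\le1/2$, and*
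$$\varphi_k(w_j)=\delta_{jk},\qquad \varphi_k\circ R=s_k\qquad\text{for all } j,k.\tag{1}$$

In both applications $Z$ will be a dual space $G^*$, and $A$ will be strictly singular with $\|A'g\|\ge\|g\|$ for all $g\in G$. In this situation (c) and the estimate $\|R'-A'\|\le1/2$ show that
$$R\ \text{ is strictly singular,}\qquad \|R'g\|\ge\|g\|/2\quad(g\in G).\tag{2}$$

**Proof of Theorem 2.1. (ii) ⇒ (i).** By (a), after multiplying $T$ by a constant we have $\|T^*g\|\ge\|g\|$ for all $g\in Y^*$. Let $G=Y^*$, and let $A$ be $T$ regarded as an operator into $Y^{**}$. Then $A'=T^*$, and $A(X)=Y$ has infinite codimension in $Y^{**}$. Since $X$ is separable, we can apply Lemma 2.2 with a sequence $\{s_k\}$ that separates the points of $X$. The resulting operator $R$ is injective by (1) and strictly singular by (2).

Put $M=R'(Y^*)\subset X^*$. By (2), $M$ is closed and
$$\tfrac12\|x\|_M\le\|Rx\|=\sup_{\|g\|\le1}|(R'g)(x)|\le\|R\|\,\|x\|_M\qquad(x\in X).$$
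So $M$ is total because $R$ is injective, and nowhere norming because $R$ is strictly singular.

**(i) ⇒ (ii).** Let $M\subset X^*$ be total and nowhere norming. Take $G=M$ and define $A:X\to M^*$ by $(Ax)(f)=f(x)$. Then $A'$ is the inclusion of $M$ into $X^*$, and $\|Ax\|=\|x\|_M$. Thus $A$ is injective and strictly singular. As $\dim X=\infty$, its image is not closed, and by (b) the image has infinite codimension.

Apply Lemma 2.2 with all $s_k=0$. By (2) and the Hahn–Banach theorem, for each $w\in M^*$ we can fix $\widehat w\in X^{**}$ such that
$$\widehat w(R'f)=w(f)\quad(f\in M),\qquad\|\widehat w\|\le2\|w\|.$$

Fix a dense sequence $\{d_n\}$ in $X$ and a sequence $\{k(n)\}$ of positive integers in which every positive integer occurs infinitely often. We choose $u_1,x_1,u_2,x_2,\dots$ in this order, with $u_n\in R'(M)$ and $x_n\in X$. Step $n$ consists of two applications of Helly's lemma.

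First apply it to $\varphi_{k(n)}\in M^{**}$ and the finite set
$$\{Rd_i,\ Rx_i: i<n\}\cup\{w_1,\dots,w_n\}\subset M^*.$$
Let $f_n\in M$ be the element obtained, and put $u_n=R'f_n$. Since $\varphi_{k(n)}\circ R=0$, we have
$$u_n(d_i)=u_n(x_i)=0\qquad(i<n).\tag{3}$$
Moreover,
$$\widehat w_j(u_n)=\delta_{j,k(n)}\quad(j\le n),\qquad\|u_n\|\le2\|R\|\,\|\varphi_{k(n)}\|.\tag{4}$$

Then apply it to $\widehat{Rd_n}\in X^{**}$ and the set $\{u_1,\dots,u_n\}$. Since $\widehat{Rd_n}(u_i)=(Rd_n)(f_i)=u_i(d_n)$, we get $x_n\in X$ with
$$u_i(x_n)=u_i(d_n)\quad(i\le n),\qquad\|x_n\|\le4\|Rd_n\|.\tag{5}$$

Now let $V=\bigcap_i\ker u_i$ and $Y=X/V$, and let $T:X\to Y$ be the quotient map.

*The map $T$ is strictly singular.* We have $u_i(d_n-x_n)=0$ for $i\le n$ by (5), and for $i>n$ by (3). Hence $Td_n=Tx_n$, so $\|Td_n\|\le4\|Rd_n\|$. By density,
$$\|Tx\|\le4\|Rx\|\qquad(x\in X).$$
Since $R$ is strictly singular, so is $T$.

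*The space $Y$ is nonquasireflexive.* Identify $Y^*$ with the annihilator $V^\perp\subset X^*$, which contains every $u_n$. The restrictions of the $\widehat w_j$ to $V^\perp$ belong to $Y^{**}$, and we claim that they are linearly independent modulo $Y$.

Suppose that $\sum_{j=1}^m a_j\widehat w_j$ agrees on $V^\perp$ with evaluation at some $x\in X$, and fix $k\le m$. Given any $i$, choose $n>\max(i,m)$ with $k(n)=k$. By (4) and (3),
$$|a_k|=|u_n(x)|=|u_n(x-d_i)|\le2\|R\|\,\|\varphi_k\|\,\|x-d_i\|.$$
Since $\{d_i\}$ is dense, $a_k=0$. This proves the claim, and so $\dim Y^{**}/Y=\infty$. ∎

## 3. Operators whose images have infinite codimension.

**Proof of Lemma 2.2.** We construct by induction $w_k\in Z$ and $\varphi_k\in Z^*$ with
$$\varphi_k(w_j)=\delta_{jk},\qquad\|w_k\|\le1,\qquad\|\varphi_k\circ A\|\le2^{-k-2}.$$
Suppose that the pairs with indices $j<k$ have been chosen. The formula
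$$Pz=z-\sum_{j<k}\varphi_j(z)w_j$$
defines a projection of $Z$ onto $W=\bigcap_{j<k}\ker\varphi_j$, whose kernel is spanned by $w_1,\dots,w_{k-1}$. (For $k=1$ it is the identity of $Z$.)

The operator $PA:X\to W$ is not surjective. Otherwise $Z=A(X)+\ker P$, and $A(X)$ would have finite codimension. So by (a) there is $\psi\in W^*$ with $\|\psi\|=2$ and $\|\psi\circ PA\|\le2^{-k-2}$. Choose $w_k\in W$ with $\|w_k\|\le1$ and $\psi(w_k)=1$, and put $\varphi_k=\psi\circ P$. Then $\varphi_k(w_k)=1$ and $\varphi_k(w_j)=\varphi_j(w_k)=0$ for $j<k$, which completes the inductive step.

Define
$$Rx=Ax+\sum_{k=1}^\infty\bigl(s_k(x)-\varphi_k(Ax)\bigr)w_k.$$
The $k$-th summand is an operator of rank at most one and of norm at most $2^{-k-1}$. Hence $R-A$ is compact and $\|R-A\|\le1/2$. Applying $\varphi_k$ to the formula gives $\varphi_k(Rx)=s_k(x)$. ∎

## 4. Remarks on separability and on the perturbation.

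**4.1. Remark.** The proof of (ii) ⇒ (i) uses separability only to find a sequence in $X^*$ that separates points, so this implication holds for every $X$ admitting such a sequence. Some restriction is necessary. For large $\Gamma$ the space $l_1\oplus l_2(\Gamma)$ satisfies (ii) but not (i) [O1, Section 4].

**4.2. Remark.** In the proof of (i) ⇒ (ii) one cannot always take $R=A$. By [O1, Proposition 2.3] the image of $A$ may be dense in $M^*$, and then no nonzero element of $M^{**}$ annihilates it.
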